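\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\bfA}{\boldsymbol{A}}
\newcommand{\bfq}{\boldsymbol{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE A short proof of the universal loss of coercivity\\[0.2em] for the Ginzburg--Landau energy}\\[1.2em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we give a short proof of Henning's theorem that the inverse coercivity constant $\rho_u(\kappa)$ of the Ginzburg--Landau Hessian is at least of order $\kappa^2$, uniformly over local minimizers $u$ whose Hessian kernel has bounded dimension. We test the Hessian with a phase perturbation and a plane wave that share one scalar profile. The theorem then follows from a single chain of inequalities, with no localization and no lower bound for the density $|u|^2$. We also shorten the proofs of the three accompanying theorems on sharpness, quartic growth and stability loss.
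\end{abstract}

\section{Introduction}

In the Ginzburg--Landau description of superconductivity \cite{GL,SS}, a sample $\Omega\subset\R^d$ carries a complex order parameter, and the observable states are local minimizers of an energy. When the magnetic potential $\bfA$ is regarded as given, this energy is
\[
 E(v):=\frac12\int_\Omega\Big|\frac{\ci}{\kappa}\nabla v+\bfA v\Big|^2\dx+\frac14\int_\Omega(|v|^2-1)^2\dx .
\]
We fix $\Omega$ and $\bfA$ and ask how flat $E$ becomes near a local minimizer $u$ as the material parameter $\kappa\ge1$ grows. Flatness is measured by $\rho_u(\kappa)$, the inverse of the coercivity constant of $E''(u)$ on the complement of its kernel.

The question comes from numerical analysis, where $\rho_u(\kappa)$ enters the finite element error bounds of \cite{DH,CFH}. For elements of degree $p$ and mesh size $h$, the sufficient resolution condition of \cite{CFH} is $\kappa^{d/2}\rho_u(\kappa)(h\kappa)^p\lesssim1$. Computations by D\"oding \cite{Doe} point to polynomial growth of $\rho_u(\kappa)$. On the analytical side, we refer to \cite{DGP} for the basic theory, to \cite{JM,RS} for stable currents in multiply connected domains, and to \cite{TB} for the one-dimensional Eckhaus instability, which underlies the example in Section~\ref{sec:annulus}.

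Henning \cite[Theorem~2.3]{Hen} recently proved that $\rho_u(\kappa)\ge c_m\kappa^2$ for large $\kappa$ at every Morse--Bott local minimizer with an $m$-dimensional Hessian kernel. His proof is the only earlier one we know of. It places $m+1$ small disjoint balls at Lebesgue points of $\bfA$ and equips each with two nested cutoff functions. Localized plane waves give a lower bound for the mass of $|u|^2$ in each ball, and a phase perturbation is then assembled from the pieces.

Our main purpose is to show that this construction can be omitted. We keep Henning's two kinds of perturbation, but give them \emph{the same profile} $\chi$. The quantity $\|\chi u\|_{L^2}^2$, which is the error term for the plane wave $\chi e^{\ci\kappa\xi\cdot x}$, is then exactly what $\rho_u(\kappa)$ controls for the phase perturbation $\ci\chi u$. This gives
\[
 \int_\Omega\big(1-|\bfA-\xi|^2\big)\chi^2\dx
 \;\le\;\frac{\|\nabla\chi\|_{L^2}^2}{\kappa^2}+3\|\chi u\|_{L^2}^2
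 \;\le\;\frac{1+3\rho_u(\kappa)}{\kappa^2}\,\|\nabla\chi\|_{L^2}^2
\]
for all $\chi$ satisfying $m$ linear conditions. For a suitable $\xi\in\R^d$, the left-hand side is positive definite on a fixed space of dimension $m+1$, and the theorem follows. The existence of such spaces is the familiar reason why an eigenvalue problem with an indefinite weight has infinitely many positive eigenvalues \cite{MM,dF}. We include the short argument.

The lower bound is accompanied in \cite{Hen} by a matching upper bound for subcritical currents, an example with $\rho_u(\kappa)\simeq\kappa^4$, and branches along which $\rho_u(\kappa)$ blows up. We reprove these results as well. The example, its test function, the amplitude bound and the amplitude--phase form of the Hessian are taken from \cite{Hen}. There are two main simplifications. One estimate, which needs no elliptic regularity, gives both the quadratic and the quartic upper bound. One contraction, of the monotone type used in \cite{Sat}, gives the existence, bounds and smoothness of the branch. We do not revisit the separate estimate for the minimum energy in \cite[Proposition~2.8]{Hen}.

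Section~\ref{sec:setting} fixes the notation and states the results. Section~\ref{sec:lower} proves the main theorem. The accompanying results are proved in Sections~\ref{sec:upper} and~\ref{sec:annulus}.

\section{Analytical setting and main results}\label{sec:setting}

\subsection{Notation and the energy functional}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain, and let $\bfA\in L^\infty(\Omega;\R^d)$. No gauge condition is needed. Spaces of complex functions are treated as real spaces. We write $(v,w):=\Re\int_\Omega v\overline w\dx$, denote the $L^2$-norm by $\|\cdot\|$, and set
\[
 \|v\|_{H^1_\kappa}^2:=\|v\|^2+\kappa^{-2}\|\nabla v\|^2,\qquad
 D_\kappa v:=\tfrac{\ci}{\kappa}\nabla v+\bfA v .
\]
Constants implied by $\lesssim$ depend only on $\Omega$ and $\bfA$. The first two variations of $E$ on $H^1(\Omega)$ are
\begin{align}
 \langle E'(u),v\rangle&=(D_\kappa u,D_\kappa v)+\big((|u|^2-1)u,v\big),\notag\\
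 Q_u(v):=\langle E''(u)v,v\rangle&=\|D_\kappa v\|^2+\int_\Omega(|u|^2-1)|v|^2+2\big(\Re(\overline uv)\big)^2\dx. \label{eq:Q}
\end{align}
We call $u$ \emph{stationary} if $E'(u)=0$, and \emph{stable} if in addition $Q_u\ge0$. Local minimizers are stable.

Stationary states obey the classical bound $|u|\le1$, cf.\ \cite{DGP}. To recall why, test $E'(u)=0$ with $\varphi u$, where $\varphi:=(1-|u|^{-1})_+$. Since
\[
 \Re\big(D_\kappa u\cdot\overline{D_\kappa(\varphi u)}\big)=\varphi|D_\kappa u|^2+\kappa^{-2}|u|\,\nabla|u|\cdot\nabla\varphi\ge0,
\]
we get $\int_\Omega(|u|^2-1)|u|^2\varphi\dx\le0$, so $|u|\le1$ almost everywhere.

\subsection{Stability and the inverse coercivity constant}

For a stable state $u$, let $N_u\subset H^1(\Omega)$ be the $L^2$-orthogonal complement of $\ker E''(u)$. Then $Q_u>0$ on $N_u\setminus\{0\}$, and we define
\begin{equation}\label{eq:rho}
 \rho_u(\kappa):=\sup_{v\in N_u\setminus\{0\}}\frac{\|v\|_{H^1_\kappa}^2}{Q_u(v)} .
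\end{equation}
A local minimizer $u$ satisfies the \emph{local Morse--Bott condition} if the nearby local minimizers of the same energy form a finite-dimensional $C^1$-submanifold whose tangent space at each point $z$ is $\ker E''(z)$.

We call a stationary state $u\ne0$ \emph{strictly stable} if $Q_u$ is coercive on the space $(\ci u)^\perp:=\{v\in H^1(\Omega):(v,\ci u)=0\}$. The following standard fact is used only for the accompanying results.

\begin{lemma}\label{lem:MB}
If $u$ is strictly stable, then $\ker E''(u)=\R\,\ci u$, the state $u$ is a strict local minimizer modulo constant phases, and the local Morse--Bott condition holds with the phase orbit of $u$ as the manifold.
\end{lemma}

\begin{proof}
Differentiating $E'(e^{\ci\omega}u)=0$ in $\omega$ gives $E''(u)(\ci u)=0$, and coercivity excludes further kernel directions. For $w$ close to $u$, put $\omega:=\arg\int_\Omega w\overline u\dx$. Then $h:=e^{-\ci\omega}w-u$ is small and lies in $(\ci u)^\perp$. Hence $E(w)-E(u)=\frac12Q_u(h)+o(\|h\|_{H^1}^2)$ is positive unless $h=0$. So the level set of $E$ near $u$ is an arc of the orbit, and phase invariance carries the conclusions to every point of this arc.
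\end{proof}

\subsection{Supervelocity and subcriticality}

We call $u$ \emph{nonvanishing} if $\essinf_\Omega|u|>0$. Its amplitude, supervelocity and subcriticality parameter are, as in \cite{Hen},
\[
 f:=|u|,\qquad \bfq:=\bfA-\frac{\Im(\overline u\nabla u)}{\kappa f^2},\qquad
 \gamma_\kappa:=\essinf_\Omega\Big(1-\frac{2|\bfq|^2}{f^2}\Big)\le1 .
\]

\subsection{Main results}

The main theorem contains \cite[Theorem~2.3]{Hen}.

\begin{theorem}[Universal lower bound]\label{thm:lower}
For each $m\in\N$ there is $\varepsilon_m>0$, depending only on $\Omega$, $\bfA$ and $m$, such that for all $\kappa\ge1$ and all stable states $u$ with $\dim\ker E''(u)\le m$,
\[
 \rho_u(\kappa)\ge\tfrac13\big(\varepsilon_m\kappa^2-1\big).
\]
In particular, $\rho_u(\kappa)\ge c_m\kappa^2$ for $\kappa\ge\kappa_m$, with $c_m:=\varepsilon_m/6$ and $\kappa_m:=\max\{1,\sqrt{2/\varepsilon_m}\}$. This applies to every Morse--Bott local minimizer with $\dim\ker E''(u)=m$.
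\end{theorem}

The next result shows that the exponent $2$ is sharp. It extends \cite[Theorem~2.4]{Hen}, which assumes $\gamma_\kappa>0$, a $C^2$-domain and a Lipschitz potential. We use the convention $0^{-1}=\infty$.

\begin{theorem}[Coercivity up to the critical current]\label{thm:upper}
Let $u$ be a nonvanishing stationary state with $\gamma_\kappa\ge0$. Then $|u|^2\ge2/(3-\gamma_\kappa)$ almost everywhere, $u$ is strictly stable, and
\[
 \rho_u(\kappa)\lesssim\kappa^2\min\{\gamma_\kappa^{-1},\kappa^2\}.
\]
If $\gamma_\kappa\ge\gamma_0>0$ and $\kappa\ge\kappa_1$, it follows that $\kappa^2\lesssim\rho_u(\kappa)\lesssim\kappa^2/\gamma_0$.
\end{theorem}

The last two results are \cite[Theorems~2.5 and~2.6]{Hen}, the latter with explicit constants. In polar coordinates $(r,\theta)$, with angular unit vector $e_\theta$, they concern the data
\begin{equation}\label{eq:annulus}
 \Omega=\{x\in\R^2:1<|x|<2\},\qquad \bfA=\big(\tfrac1r+q_*\big)e_\theta,\qquad q_*:=\tfrac1{\sqrt3}.
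\end{equation}

\begin{theorem}[Quartic growth]\label{thm:quartic}
Assume \eqref{eq:annulus} and let $\kappa=n\in\N$. Then $u_n:=\sqrt{2/3}\,e^{\ci n\theta}$ is strictly stable, has $\bfq=q_*e_\theta$ and $|\bfq|/|u_n|=1/\sqrt2$, and satisfies $\frac23\kappa^4\le\rho_{u_n}(\kappa)\lesssim\kappa^4$.
\end{theorem}

\begin{theorem}[Stability loss]\label{thm:loss}
Assume \eqref{eq:annulus} and let $n\ge3$. There is a smooth family of stationary states $u_{n,\kappa}=f_{n,\kappa}(r)e^{\ci n\theta}$, $\kappa\in[n,n+\frac1n]$, with $f_{n,\kappa}>0$ and $u_{n,n}=u_n$. Moreover, there is $\kappa_n^*\in(n,n+\frac1n)$ such that $u_{n,\kappa}$ is strictly stable for $n\le\kappa<\kappa_n^*$ and
\[
 \rho_{u_{n,\kappa}}(\kappa)\to\infty\qquad\text{as }\kappa\uparrow\kappa_n^*.
\]
\end{theorem}

By Lemma~\ref{lem:MB}, all strictly stable states in these theorems are Morse--Bott local minimizers with kernel $\R\,\ci u$.

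\section{Proof of the universal lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1 (a fixed space of profiles):}
Countably many unit balls cover $\R^d$, so $S:=\{x\in\Omega:|\bfA(x)-\xi|<1\}$ has positive measure for some $\xi\in\R^d$. The quadratic form
\[
 B(\chi):=\int_\Omega\big(1-|\bfA-\xi|^2\big)\chi^2\dx
\]
is continuous on $L^2(\Omega;\R)$ and positive definite on the infinite-dimensional subspace $L^2(S;\R)$. Take $m+1$ $B$-orthonormal functions in this subspace and approximate them in $L^2$ by functions in $C_0^\infty(\Omega;\R)$, so closely that the Gram matrix stays positive definite. The approximations span a space $V$ of dimension $m+1$ on which $B$ is positive definite. As $V$ is finite-dimensional, there is $\varepsilon_m>0$ with
\begin{equation}\label{eq:V}
 B(\chi)\ge\varepsilon_m\|\nabla\chi\|^2\qquad\text{for all }\chi\in V.
\end{equation}
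Neither $u$ nor $\kappa$ has entered so far.

\smallskip\noindent
\emph{Step 2 (two perturbations with one profile):}
Let $u$ be as in the theorem. We may assume that $\rho:=\rho_u(\kappa)$ is finite. The requirement $\ci\chi u\in N_u$ imposes at most $m$ linear conditions on $\chi$, so it holds for some $\chi\in V\setminus\{0\}$. The product rule gives
\[
 |D_\kappa(\chi u)|^2=\Re\big(D_\kappa u\cdot\overline{D_\kappa(\chi^2u)}\big)+\kappa^{-2}|u|^2|\nabla\chi|^2,
\]
which is the usual identity behind the ground state representation. By \eqref{eq:Q}, stationarity and $|u|\le1$,
\[
 Q_u(\ci\chi u)=\langle E'(u),\chi^2u\rangle+\kappa^{-2}\|u\nabla\chi\|^2\le\kappa^{-2}\|\nabla\chi\|^2 .
\]
Hence \eqref{eq:rho} yields
\begin{equation}\label{eq:phase}
 \|\chi u\|^2\le\rho\,\kappa^{-2}\|\nabla\chi\|^2 .
\end{equation}
The plane wave $w:=\chi e^{\ci\kappa\xi\cdot x}$ satisfies $|D_\kappa w|^2=\kappa^{-2}|\nabla\chi|^2+|\bfA-\xi|^2\chi^2$. Using stability, then \eqref{eq:Q}, and finally \eqref{eq:V} and \eqref{eq:phase}, we obtain
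\[
 0\le Q_u(w)\le\kappa^{-2}\|\nabla\chi\|^2-B(\chi)+3\|\chi u\|^2
 \le\Big(\frac{1+3\rho}{\kappa^2}-\varepsilon_m\Big)\|\nabla\chi\|^2 .
\]
Since $\chi\ne0$ has compact support, $\nabla\chi\ne0$. Therefore $1+3\rho\ge\varepsilon_m\kappa^2$.
\end{proof}

\section{Proof of coercivity up to the critical current}\label{sec:upper}

We first derive the amplitude--phase formulas. Let $u\in H^1(\Omega)$ be bounded and nonvanishing. The bounded functions are dense in $H^1(\Omega)$, and each of them has the form $v=gu$ with $g=a+\ci b$ and real $a,b\in H^1\cap L^\infty$. The definition of $\bfq$ gives
\begin{equation}\label{eq:gauge}
 D_\kappa(gu)=\frac uf\Big(\frac{\ci}{\kappa}\nabla(fg)+fg\,\bfq\Big).
\end{equation}
Inserting this in $\langle E'(u),gu\rangle$ shows that $u$ is stationary if and only if
\begin{equation}\label{eq:EL}
 \int_\Omega\kappa^{-2}\nabla f\cdot\nabla\eta+(f^2+|\bfq|^2-1)f\eta\dx=0,
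 \qquad \int_\Omega f^2\bfq\cdot\nabla\psi\dx=0
\end{equation}
for all real $\eta,\psi\in H^1\cap L^\infty$. It also follows from \eqref{eq:gauge} that
\[
 |D_\kappa(gu)|^2=\frac{f^2|\nabla g|^2+\nabla f\cdot\nabla(f|g|^2)}{\kappa^2}+f^2|g|^2|\bfq|^2+\frac2\kappa f^2\bfq\cdot\big(\nabla(ab)-2a\nabla b\big).
\]
For stationary $u$, we insert this in \eqref{eq:Q}, apply \eqref{eq:EL} with $\eta=f|g|^2$ and $\psi=ab$, and complete the square. The result is
\begin{equation}\label{eq:polar}
 Q_u(v)=\int_\Omega f^2\Big(\kappa^{-2}|\nabla a|^2+|P|^2+2\big(f^2-2|\bfq|^2\big)a^2\Big)\dx,
 \qquad P:=\kappa^{-1}\nabla b-2a\bfq .
\end{equation}
We also use Poincar\'e's inequality in the form
\begin{equation}\label{eq:Poincare}
 \|\eta\|\lesssim\|\nabla\eta\|+\Big|\int_\Omega\omega\eta\dx\Big|\qquad\text{for every weight }\tfrac49\le\omega\le1,
\end{equation}
which follows from the usual one by splitting off the mean value of $\eta$.

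\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1 (the amplitude of $u$):}
Put $c:=\sqrt{2/(3-\gamma_\kappa)}$. On $\{f<c\}$ we have $f^2+|\bfq|^2-1\le f^2/c^2-1<0$. If this set had positive measure, the first integral in \eqref{eq:EL} would be negative for $\eta=(c-f)_+$. Hence $f\ge c$. In particular, $\frac23\le f^2\le1$ and $|\bfq|\le1$.

\smallskip\noindent
\emph{Step 2 (amplitude fluctuations):}
For bounded $v=(a+\ci b)u$, formula \eqref{eq:polar} gives
\begin{equation}\label{eq:control}
 \kappa^{-2}\|\nabla a\|^2+\|P\|^2+\gamma_\kappa\|a\|^2\lesssim Q_u(v).
\end{equation}
Thus $Q_u\ge0$, and the Cauchy--Schwarz inequality applies to it. By stationarity, we have $\langle E''(u)u,v\rangle=2\int_\Omega f^4a\dx$ and $Q_u(u)=2\int_\Omega f^4\dx$. Therefore $|\int_\Omega f^4a\dx|^2\lesssim Q_u(v)$, and \eqref{eq:Poincare} and \eqref{eq:control} yield $\|a\|^2\lesssim\kappa^2Q_u(v)$. Combining this with the last term in \eqref{eq:control}, we get
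\[
 \|a\|^2\lesssim\Lambda\,Q_u(v),\qquad \Lambda:=\min\{\gamma_\kappa^{-1},\kappa^2\}\ge1 .
\]

\smallskip\noindent
\emph{Step 3 (phase fluctuations):}
If $v\in(\ci u)^\perp$, then $\int_\Omega f^2b\dx=0$, and so
\[
 \|b\|^2\lesssim\|\nabla b\|^2=\kappa^2\|P+2a\bfq\|^2\lesssim\kappa^2\Lambda\,Q_u(v).
\]
Since $\kappa^{-1}|\nabla v|\le|D_\kappa v|+|\bfA||v|$ and $\|D_\kappa v\|^2\le Q_u(v)+\|v\|^2$, we conclude that
\[
 \|v\|_{H^1_\kappa}^2\lesssim Q_u(v)+\|a\|^2+\|b\|^2\lesssim\kappa^2\Lambda\,Q_u(v).
\]
As $u$ is bounded, the bounded functions are dense in $(\ci u)^\perp$, and the estimate holds on this whole space. Lemma~\ref{lem:MB} gives $N_u=(\ci u)^\perp$ and hence the upper bound. The lower bound is Theorem~\ref{thm:lower} with $m=1$.
\end{proof}

\section{Quartic growth and stability loss on the annulus}\label{sec:annulus}

Assume \eqref{eq:annulus}, let $\kappa\ge n$, and put $s:=1-n/\kappa\ge0$. A smooth state $u=f(r)e^{\ci n\theta}$ with $f>0$ has supervelocity $\bfq=q\,e_\theta$, where $q:=q_*+s/r$. The second equation in \eqref{eq:EL} holds automatically, so $u$ is stationary if and only if
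\begin{equation}\label{eq:ODE}
 -\kappa^{-2}\big(f''+\tfrac1rf'\big)=(1-q^2-f^2)f,\qquad f'(1)=f'(2)=0 .
\end{equation}

One test function serves both theorems. Let $f$ be a positive solution with $f^2\le\frac23$, and set
\[
 b:=\sin\theta,\qquad a:=\frac{\cos\theta}{2\kappa p},\qquad p:=rq=q_*r+s,\qquad v:=(a+\ci b)u .
\]
Then $v\in(\ci u)^\perp$ and $P=0$. Since $p\ge q_*=p'$ and $r\ge1$, we have $|\nabla a|\le1/(2\kappa p)$, and hence $\int_0^{2\pi}|\nabla a|^2\,\mathrm d\theta\le2\int_0^{2\pi}a^2\,\mathrm d\theta$. Moreover, $f^2-2q^2\le\frac23-2(q_*+\frac s2)^2\le-s$. So \eqref{eq:polar} gives
\begin{equation}\label{eq:test}
 Q_u(v)\le2\big(\kappa^{-2}-s\big)\int_\Omega f^2a^2\dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
For $\kappa=n$ we have $s=0$ and $q=q_*$. The constant $f=\sqrt{2/3}$ solves \eqref{eq:ODE}, and $\gamma_\kappa=0$. Theorem~\ref{thm:upper} gives strict stability and the upper bound. Since $a^2\le\frac34\kappa^{-2}\cos^2\theta$, estimate \eqref{eq:test} gives
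\[
 Q_{u_n}(v)\le\tfrac32\kappa^{-4}\int_\Omega f^2b^2\dx\le\tfrac32\kappa^{-4}\|v\|^2,
\]
which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
\emph{Step 1 (the branch):}
For $n\ge3$ and $\kappa\in I_n:=[n,n+\frac1n]$ we have $0\le s\le\frac1{10}$, so $\frac13\le q^2\le\frac12$. Let $R_\kappa$ be the inverse of $2-\kappa^{-2}(\partial_r^2+\frac1r\partial_r)$ with Neumann conditions. As a map from $C[1,2]$ to $C^2[1,2]$, it depends smoothly on $\kappa$. It preserves order by the maximum principle, and $R_\kappa1=\frac12$, so its norm on $C[1,2]$ is $\frac12$. Problem \eqref{eq:ODE} reads
\[
 f=T_\kappa(f):=R_\kappa\big[(3-q^2-f^2)f\big].
\]
On $J:=[\sqrt{1/2},\sqrt{2/3}]$, the function $t\mapsto(3-q^2-t^2)t$ has derivative in $[\frac12,\frac76]$. Its value is at least $2t$ at the left endpoint and at most $2t$ at the right endpoint. Hence $T_\kappa$ maps $C([1,2];J)$ into itself and is a contraction with constant $\frac7{12}$.

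The fixed point $f_{n,\kappa}$ is continuous in $\kappa$, because the contraction is uniform. It is smooth in $\kappa$ by the implicit function theorem, since $\|T_\kappa'(f_{n,\kappa})\|\le\frac7{12}$. Smoothness in $r$ follows from \eqref{eq:ODE}, and uniqueness gives $f_{n,n}=\sqrt{2/3}$.

\smallskip\noindent
\emph{Step 2 (the threshold):}
The map $w\mapsto w/f_{n,\kappa}$ takes the fixed space $W:=(\ci e^{\ci n\theta})^\perp$ isomorphically onto $(\ci u_{n,\kappa})^\perp$. Define
\[
 \lambda(\kappa):=\inf_{w\in W\setminus\{0\}}\frac{Q_{u_{n,\kappa}}(w/f_{n,\kappa})}{\|w/f_{n,\kappa}\|_{H^1_\kappa}^2}.
\]
The numerator and denominator are bounded quadratic forms on $W$ that depend on $\kappa$ continuously in norm, and the denominator is uniformly coercive on $I_n$. Thus the quotient is continuous in $\kappa$ uniformly in $w$, and $\lambda$ is continuous.

Theorem~\ref{thm:quartic} gives $\lambda(n)>0$. At $\kappa=n+\frac1n$ we have $s\kappa^2=1+n^{-2}>1$, so $\lambda(n+\frac1n)<0$ by \eqref{eq:test}. Let $\kappa_n^*\in(n,n+\frac1n)$ be the first zero of $\lambda$. For $n\le\kappa<\kappa_n^*$ the state $u_{n,\kappa}$ is strictly stable, and Lemma~\ref{lem:MB} gives $\rho_{u_{n,\kappa}}(\kappa)=1/\lambda(\kappa)$. This tends to infinity as $\kappa\uparrow\kappa_n^*$.
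\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CFH} T.~Chaumont-Frelet and P.~Henning. The pollution effect for FEM approximations of the Ginzburg--Landau equation. arXiv:2506.07433, 2025.

\bibitem{dF} D.~G. de~Figueiredo. Positive solutions of semilinear elliptic problems. In \emph{Differential Equations}, Lecture Notes in Math.\ 957, pages 34--87. Springer, 1982.

\bibitem{Doe} C.~D\"oding. On second-order optimality in the high-$\kappa$ regime of the Ginzburg--Landau model. arXiv:2603.20039, 2026.

\bibitem{DH} B.~D\"orich and P.~Henning. Error bounds for discrete minimizers of the Ginzburg--Landau energy in the high-$\kappa$ regime. \emph{SIAM J. Numer. Anal.}, 62:1313--1343, 2024.

\bibitem{DGP} Q.~Du, M.~D. Gunzburger, and J.~S. Peterson. Analysis and approximation of the Ginzburg--Landau model of superconductivity. \emph{SIAM Rev.}, 34:54--81, 1992.

\bibitem{GL} V.~L. Ginzburg and L.~D. Landau. On the theory of superconductivity. \emph{Zh. Eksp. Teor. Fiz.}, 20:1064--1082, 1950.

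\bibitem{Hen} P.~Henning. Sharp coercivity estimates and stability loss for the Ginzburg--Landau energy. arXiv:2611.11429, 2026.

\bibitem{JM} S.~Jimbo and Y.~Morita. Ginzburg--Landau equations and stable solutions in a rotational domain. \emph{SIAM J. Math. Anal.}, 27:1360--1385, 1996.

\bibitem{MM} A.~Manes and A.~M. Micheletti. Un'estensione della teoria variazionale classica degli autovalori per operatori ellittici del secondo ordine. \emph{Boll. Un. Mat. Ital. (4)}, 7:285--301, 1973.

\bibitem{RS} J.~Rubinstein and P.~Sternberg. Homotopy classification of minimizers of the Ginzburg--Landau energy and the existence of permanent currents. \emph{Comm. Math. Phys.}, 179:257--263, 1996.

\bibitem{SS} E.~Sandier and S.~Serfaty. \emph{Vortices in the Magnetic Ginzburg--Landau Model}. Birkh\"auser, 2007.

\bibitem{Sat} D.~H. Sattinger. Monotone methods in nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.}, 21:979--1000, 1972.

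\bibitem{TB} L.~S. Tuckerman and D.~Barkley. Bifurcation analysis of the Eckhaus instability. \emph{Physica D}, 46:57--86, 1990.

\end{thebibliography}

\end{document}
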